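\documentclass[aps,preprint,pra]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Only quantum correlations have a classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rohrlich argued that PR-box correlations violate relativistic causality in a classical limit in which macroscopic observables commute, and he went on to obtain Tsirelson's bound. Let us state this classical limit precisely: every two-valued observable can be measured weakly, and the correlation between two weak measurements does not depend on their order. We prove that this axiom makes the observables of a system a Jordan-Banach algebra, in any dimension. Together with relativistic causality, it allows exactly the quantum (commuting-operator) correlations, for any number of parties, settings and outcomes. In finite dimensions it allows exactly the usual tensor-product correlations. If there is also nonlocality, and systems can be combined freely, then the observables of every system are self-adjoint operators on a Hilbert space.
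\end{abstract}

\maketitle

In 1934, Jordan, von Neumann and Wigner \cite{jnw} asked what would remain of quantum mechanics if they discarded Hilbert space and kept only the observables, with their symmetrized product. Nearly everything remained. Apart from one exception, built of octonions, the finite-dimensional algebras obeying their axioms turned out to be algebras of Hermitian matrices after all. But they had to postulate the product. Why should two observables that cannot be measured together have a product? And why should it obey any particular identity?

Aharonov \cite{QP} and Shimony \cite{s} suggested a more physical starting point: perhaps quantum mechanics is the only way for nonlocality to coexist with relativistic causality. The PR box \cite{PR} showed that it is not. Rohrlich \cite{r1} then proposed a third axiom, a classical limit in which macroscopic observables commute. He argued that in this limit weak measurements would turn PR boxes into a superluminal telegraph, and he extended the argument to Tsirelson's bound \cite{r2,ts}. Yet Tsirelson's bound is just one of infinitely many constraints on quantum correlations. Does the classical limit imply the others?

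Previous versions of it do not. Macroscopic locality \cite{nw} and Gisin's version of Rohrlich's argument \cite{gisin} lead to the first level of a hierarchy of outer approximations to the quantum set. Macroscopic noncontextuality \cite{hs} leads to the ``almost quantum" set \cite{aq}, which is still too large. Among other principles, information causality \cite{ic} yields the quantum correlators in the simplest Bell experiment \cite{gm} and excludes some almost quantum correlations \cite{db}, but it admits correlations that are not quantum \cite{pw}. Uncertainty principles recover the quantum set, after mixing, for two parties one of whom has just two binary measurements \cite{ram}. Cabello \cite{cab} obtains the quantum set in every Bell experiment from a principle of plenitude, which demands that all correlations possible in a theory of ideal (repeatable, minimally disturbing) measurements actually occur.

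Here we show that a precise form of Rohrlich's axiom implies all the constraints. It requires no correlation to occur and no measurement to be repeatable. It also supplies the product that Jordan, von Neumann and Wigner had to postulate.

Some precision is needed. Suppose Alice and Bob share $N$ PR boxes. Bob can measure $b$ or $b'$ on each, and $B$ and $B'$ denote the averages of $b$ and $b'$ over all $N$. It is not enough to demand, as in Ref.~\cite{r1}, that he be able to learn something about both $B$ and $B'$. He could measure $b$ on half of his boxes and $b'$ on the rest. His results would be independent fair coin tosses, whatever Alice did, so he would receive no signal. (For a related objection see Ref.~\cite{kk}.) But this procedure disturbs each box as much as ever. What is special about a weak measurement \cite{weak} is that it reveals a macroscopic observable while hardly disturbing {\it any} of the constituents.

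To say so without quantum mechanics, we use the standard language of probabilistic theories \cite{barrett}. A system can be prepared in various states $\omega$. A measurement with finitely many real outcomes has a mean value in each state. We call this function of the state an {\it observable} $y$, and write its value as $\omega(y)$. The observables span a real vector space $V$, which contains the constant $1$. We write $y\ge0$ if $\omega(y)\ge0$ in every state, and set $\|y\|=\sup_\omega|\omega(y)|$. Thus $\|y\|\le c$ means $-c\le y\le c$. Our one technical assumption is that $V$ is complete in this norm, as it always is in finite dimensions.

With each outcome $o$ of a measurement comes an {\it operation} $M_o$, a linear map on $V$: the number $\omega(M_oy)$ is the probability of $o$ times the mean of $y$ measured afterwards. Operations are positive, i.e. $y\ge0$ implies $M_oy\ge0$. The operation $M$ followed by $M'$ is $MM'$. The {\it effects} $e_o=M_o1$ give the probabilities of the outcomes, and sum to 1. A {\it test} is the observable of a measurement with outcomes $\pm1$. Each effect $e$ defines a test $2e-1$, so tests span $V$. We do not assume that every mathematically possible state, effect or operation exists.

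A {\it weak measurement} of a test $b$ is a family of measurements with readings $s=\pm1$ and adjustable strength $\epsilon>0$, whose operations satisfy
\begin{equation}
T_\pm^\epsilon=\tfrac12\,(I\pm\epsilon L_b)+o(\epsilon)~,\qquad L_b1=b~.
\label{weak}
\end{equation}
Here $I$ is the identity, $L_b$ is some bounded linear map on $V$, and the remainder is small in operator norm. In words: the reading has a bias $\epsilon\,\omega(b)$, either reading disturbs the system only at order $\epsilon$, and the disturbance cancels at this order if we ignore the reading.

Let Bob measure $b$ weakly and then $b'$ weakly on each of $N$ independent systems in the state $\omega$, obtaining readings $s_m$ and $s'_m$. His measured macroscopic observables are
\begin{equation}
B=\frac{s_1+\dots+s_N}{N\epsilon}~,\qquad B'=\frac{s'_1+\dots+s'_N}{N\epsilon}~.
\end{equation}
Let $N\to\infty$ with $\epsilon\to0$ and $N\epsilon^2\to\infty$. By Eq.~(\ref{weak}), the means of $B$ and $B'$ tend to $\omega(b)$ and $\omega(b')$, and their variances are at most $1/N\epsilon^2$. So Bob learns both, with vanishing error and vanishing disturbance to each system. Since $\langle s_ms'_m\rangle=\epsilon^2\omega(L_bb')+o(\epsilon^2)$, the correlation between their fluctuations obeys
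\begin{equation}
N\left(\langle BB'\rangle-\langle B\rangle\langle B'\rangle\right)\longrightarrow\omega(L_bb')-\omega(b)\,\omega(b')~.
\label{cov}
\end{equation}
This is the correlation in which Rohrlich's Bob looks for Alice's signal. If $B$ and $B'$ commute, it cannot depend on which of them Bob measures first. Our axiom is therefore the following.

\begin{quote}
{\it Classical limit.} Each test $b$ of a system, simple or composite, has a weak measurement, and for all tests $b$ and $b'$,
\begin{equation}
L_bb'=L_{b'}b~.
\label{comm}
\end{equation}
\end{quote}

Now let a system be spread over $n$ spacelike separated laboratories. Each has its own operations, closed under composition. If a test can be made within one laboratory, it is understood that its weak measurement can be too. Since events in different laboratories have no invariant time order, we take causality in its usual operational form.

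\begin{quote}
{\it Relativistic causality.} Operations in different laboratories commute.
\end{quote}

This axiom implies no-signalling, and it holds for PR boxes. Quantum mechanics obeys both axioms. There we may take $T^\epsilon_\pm y=K_\pm yK_\pm$ with $K_\pm=\sqrt{(1\pm\epsilon b)/2}$, and then $L_by=(by+yb)/2$.

As a first example, consider a state in which $b'=\beta=\pm1$ with certainty. Then $y=1-\beta b'\ge0$ and $\omega(y)=0$. Both $\omega(T^\epsilon_+y)$ and $\omega(T^\epsilon_-y)$ are nonnegative, so Eq.~(\ref{weak}) forces $\omega(L_by)=0$, that is, $\omega(L_bb')=\beta\,\omega(b)$. With a PR box, one of Alice's settings leaves Bob with definite values $b=b'$, and the other leaves him with definite values $b=-b'$. The mean of $L_bb'$ is $+1$ in the first case and $-1$ in the second, so Alice can signal. We have recovered the result of Ref.~\cite{r1}.

To go further, we must find out what the classical limit says about a system as a whole. A {\it Jordan algebra} has a commutative bilinear product obeying $x\circ(x^2\circ y)=x^2\circ(x\circ y)$, where $x^2=x\circ x$. A {\it JB-algebra} is a real Jordan algebra that is complete in a norm with $\|x\circ y\|\le\|x\|\|y\|$ and $\|x\|^2=\|x^2\|\le\|x^2+y^2\|$. Its positive elements are its squares. We claim:

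\begin{quote}
(A) {\it If a system has a classical limit, its observables form a JB-algebra, with the given unit, order and norm, in which $b\circ y=L_by$ for every test $b$.}
\end{quote}

The proof has five steps. The first is to construct the product. If a linear combination of tests vanishes, $\sum_i\alpha_ib_i=0$, then Eq.~(\ref{comm}) gives $\sum_i\alpha_iL_{b_i}b'=L_{b'}\sum_i\alpha_ib_i=0$ for every test $b'$. Hence $\sum_i\alpha_iL_{b_i}=0$, and $b\mapsto L_b$ extends to a linear map $x\mapsto L_x$ on all of $V$. The product $x\circ y=L_xy$ is bilinear and commutative, with unit 1. It is continuous in each factor separately, so by the uniform boundedness principle $\|x\circ y\|\le C\|x\|\|y\|$ for some constant $C$.

The second step is to repeat the weak measurement. For $t>0$, Eq.~(\ref{weak}) implies
\begin{equation}
e^{\pm tL_b}=\lim_{m\to\infty}\left(2T_\pm^{t/m}\right)^m~,
\end{equation}
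and a limit of positive maps is positive. A bounded map $D$ such that $e^{tD}$ is positive for all real $t$ is called an {\it order derivation} \cite{connes,as}. Linear combinations and commutators of order derivations are order derivations, by the product formulas
\begin{equation}
e^{D+E}=\lim_{m\to\infty}\left(e^{D/m}e^{E/m}\right)^m,\qquad
e^{[D,E]}=\lim_{m\to\infty}\left(e^{D/m}e^{E/m}e^{-D/m}e^{-E/m}\right)^{m^2}.
\end{equation}
Thus every $L_x$ is an order derivation. Call an order derivation $D$ {\it skew} if $D1=0$. Then $e^{tD}$ and its inverse preserve both the order and the unit, so $e^{tD}$ preserves the norm. It follows that, for skew $D$,
\begin{equation}
D^2y=0\quad\Longrightarrow\quad Dy=0~,
\label{nil}
\end{equation}
since $e^{tD}y=y+tDy$ must stay bounded. Every commutator $[L_x,L_y]$ is skew, because $[L_x,L_y]1=x\circ y-y\circ x=0$.

The third step is a lemma: {\it if $S:V\times V\to V$ is bounded, bilinear and symmetric, and $S_u=S(u,\cdot)$ is skew for every $u$, then $S=0$.} To prove it, extend $S$ complex-bilinearly to $V+iV$ and consider the differential equation $\dot z=S(z,z)$. With $z=u+iv$, it reads
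\begin{equation}
\dot u=S_uu-S(v,v)~,\qquad \dot v=2S_uv~.
\end{equation}
For any $w\in V$ we have $\|w+hS_uw\|=\|e^{hS_u}w\|+O(h^2)=\|w\|+O(h^2)$. So the right derivative of $\|v(t)\|$ vanishes, and the upper right derivative of $\|u(t)\|$ is at most $\|S\|\|v(t)\|^2$. Therefore
\begin{equation}
\|v(t)\|=\|v(0)\|~,\qquad \|u(t)\|\le\|u(0)\|+t\,\|S\|\,\|v(0)\|^2~.
\label{growth}
\end{equation}
The vector field is Lipschitz on bounded sets, so every solution exists for all $t\ge0$. It is polynomial, so solutions depend holomorphically on $z(0)$. Fix $x\in V$, and let $F(\lambda)$ be the value of $z(1)$ when $z(0)=\lambda x$, for complex $\lambda$. Then $F$ is entire, and by Eq.~(\ref{growth}) it grows at most quadratically. By Liouville's theorem it is a polynomial of degree at most two, and iterating the differential equation gives the coefficients: $F(\lambda)=\lambda x+\lambda^2S(x,x)$. But for real $\lambda$ we have $v(0)=0$, and Eq.~(\ref{growth}) gives $\|F(\lambda)\|\le|\lambda|\|x\|$. Hence $S(x,x)=0$ for all $x$, and by symmetry $S=0$.

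The lemma shows that the product is unique, since the difference of two such products would qualify as $S$. It also shows that every skew $D$ obeys the Leibniz rule,
\begin{equation}
D(x\circ y)=(Dx)\circ y+x\circ(Dy)~.
\label{leib}
\end{equation}
Indeed, let $S(x,y)$ be the left side minus the right side. It is symmetric, $S_x=[D,L_x]-L_{Dx}$ is an order derivation, and $S_x1=0$.

The fourth step is the Jordan identity. Write $x^3=x\circ x^2$. The Leibniz rule for $[L_x,L_y]$, applied to $x\circ x$, says that
$x\circ(y\circ x^2)-y\circ x^3=2x\circ\left(x\circ(y\circ x)-y\circ x^2\right)$.
Since $y$ is arbitrary,
\begin{equation}
L_{x^3}=3L_xL_{x^2}-2L_x^3~.
\label{cube}
\end{equation}
Fix $x$ and let $D=[L_x,L_{x^2}]$. By Eq.~(\ref{cube}), $[L_x,L_{x^3}]=3L_xD$. So $D$ and $L_xD$ are both skew, and both obey the Leibniz rule. Expanding $L_xD(y\circ w)$ in these two ways and subtracting, we find
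\begin{equation}
[L_x,L_y]Dw+[L_x,L_w]Dy=0
\label{two}
\end{equation}
for all $y$ and $w$. With $y=w=x^2$, this says $D^2(x^2)=0$, so $D(x^2)=0$ by Eq.~(\ref{nil}). With $w=x^2$ and $y$ arbitrary, Eq.~(\ref{two}) now says $D^2y=0$, so $Dy=0$. Thus $[L_x,L_{x^2}]=0$, which is the Jordan identity.

The fifth step connects squares with the order. Jordan algebras are power-associative, so the closed subalgebra $A$ generated by 1 and a single element $x$ is associative. If $c\in A$ is small enough, the series $g_\pm=\log(1\pm c)$ converge in $A$. Multiplication by $1\pm c$ then agrees on $A$ with $e^{L_{g_\pm}}$, and is positive. Let $\chi$ be an extreme point of the set of positive linear functionals on $A$ with $\chi(1)=1$. The equation
\begin{equation}
2\chi(y)=\chi\big((1+c)\circ y\big)+\chi\big((1-c)\circ y\big)
\end{equation}
splits $2\chi$ into two positive functionals, so each is a multiple of $\chi$. Setting $y=1$ identifies the multiples, and we get $\chi(c\circ y)=\chi(c)\chi(y)$. By scaling, this holds for all $c\in A$. By the Krein-Milman theorem, an element of $A$ is positive if every such $\chi$ is nonnegative on it. Since $\chi(x^2)=\chi(x)^2$, we conclude that
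\begin{equation}
-1\le x\le1\quad\Longrightarrow\quad0\le x^2\le1~.
\label{sq}
\end{equation}
It is a standard theorem that a complete order unit space, with a Jordan product that has the order unit as its identity and satisfies Eq.~(\ref{sq}), is a JB-algebra in the order unit norm (Theorem 1.11 of Ref.~\cite{as}). This proves (A).

No stronger conclusion about a single system is possible. In any unital JB-algebra the map $U_c=2L_c^2-L_{c^2}$ is positive, with $U_c1=c^2$ \cite{as}. Taking $T^\epsilon_\pm=U_{c_\pm}$ with $c_\pm=\sqrt{(1\pm\epsilon b)/2}$, we obtain Eqs.~(\ref{weak}) and (\ref{comm}).

Parts of this argument have precedents. The closest to Eq.~(\ref{comm}) is a symmetry condition that Alfsen and Shultz \cite{as} impose on sharp filters, in spaces already assumed to have a spectral theory. Iochum and Loupias \cite{il} derive the Jordan identity using order derivations, but assume power-associativity. Quadratic holomorphic vector fields, as in our lemma, are a tool of Kaup and Upmeier \cite{ku}, and Hentzel and Peresi \cite{hp} showed algebraically that Eq.~(\ref{cube}) implies the Jordan identity in semiprime rings. Other routes to Jordan algebras start from spectrality and symmetry, a sequential product, an order-reversing map or a smooth entropy \cite{other}, and Wakakuwa \cite{wak} has studied a different principle of gentle measurement. What is new in (A) is that weak measurements and Eq.~(\ref{comm}) suffice, with no assumption of spectrality, power-associativity, finite dimension or unrestricted effects.

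We return to the $n$ laboratories. In laboratory $k$, a physicist chooses a setting $j_k$ and obtains an outcome $o_k$, each from a finite list. The correlations are {\it quantum} if
\begin{equation}
{\rm p}(o_1\dots o_n|j_1\dots j_n)=\langle\psi|E^1_{o_1|j_1}\cdots E^n_{o_n|j_n}|\psi\rangle~,
\label{q}
\end{equation}
where $\psi$ is a unit vector in a Hilbert space, the $E^k_{o|j}$ are positive operators with $\sum_oE^k_{o|j}=1$, and operators with different $k$ commute. Quantum correlations form a convex set that contains the polytope of local correlations. Our main result is this:

\begin{quote}
(B) {\it For any number of laboratories, settings and outcomes, the correlations compatible with relativistic causality and a classical limit are exactly the quantum correlations. Those compatible with a finite-dimensional $V$ are exactly those obtained from tensor products of finite-dimensional Hilbert spaces.}
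\end{quote}

One direction is easy. Given Eq.~(\ref{q}), let $V$ be the self-adjoint part of the C$^*$-algebra generated by the $E^k_{o|j}$. Let the operations in laboratory $k$ be those with Kraus operators in the algebra generated by its own $E^k_{o|j}$. Both axioms hold, and $V$ is finite-dimensional if the Hilbert space is.

For the other direction, let $V$ describe the whole system, and let $V_k$ be the closed span of the effects in laboratory $k$. Operations in that laboratory map $V_k$ into itself. For $x\in V_k$, the map $L_x$ is a norm limit of linear combinations of these operations, by Eq.~(\ref{weak}) and the continuity of $x\mapsto L_x$. Hence $V_k$ is a subalgebra. Also, by relativistic causality, $L_x$ commutes with all operations in other laboratories, and
\begin{equation}
[L_x,L_y]=0\qquad\hbox{for }x\in V_k,~y\in V_l,~k\ne l~.
\label{opc}
\end{equation}
Let $M^k$ be the operation for setting $j_k$ and outcome $o_k$, with effect $e^k=M^k1=L_{e^k}1$. The joint probability is $\omega(M^1\cdots M^n1)$. We can move each $M^k$ in turn to the right, until it acts on 1, and there replace it with $L_{e^k}$. The result is
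\begin{equation}
{\rm p}(o_1\dots o_n|j_1\dots j_n)=\omega\left(L_{e^1}\cdots L_{e^n}1\right)~.
\label{joint}
\end{equation}

We now use the representation theorem for JB-algebras \cite{ass}: every unital JB-algebra is isometrically isomorphic to a unital subalgebra of
\begin{equation}
{\cal B}({\cal H})_{\rm sa}\oplus C\big(X,H_3(\mathbb O)\big)~.
\label{rep}
\end{equation}
The first summand consists of the bounded self-adjoint operators on a complex Hilbert space, with product $(xy+yx)/2$. The second consists of the continuous functions from a compact space $X$ to the exceptional algebra $H_3(\mathbb O)$ of Hermitian $3\times3$ octonionic matrices. Either may be absent. By the Hahn-Banach theorem $\omega$ extends to a normalized positive functional on this direct sum, and the extension is a mixture of such functionals on the two summands. By convexity, we may treat the summands separately.

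In the first summand, let $x$ and $y$ be the operators representing observables from different laboratories. A direct expansion gives $[L_x,L_y]x=-\frac14[x,[x,y]]$, which vanishes by Eq.~(\ref{opc}). Then $e^{itx}ye^{-itx}=y+it[x,y]$ for all real $t$. The left side is bounded, so $[x,y]=0$. The Jordan products in Eq.~(\ref{joint}) are therefore ordinary products of commuting positive operators. The Gelfand-Naimark-Segal (GNS) construction represents the functional by a vector $\psi$, and we have Eq.~(\ref{q}).

The second summand has no Hilbert space, and might seem to be a place for stronger-than-quantum correlations. In fact it yields only local ones. Consider functionals of the form ``evaluate at a point of $X$, then apply a normalized positive functional $\sigma$ on $H_3(\mathbb O)$." These determine positivity, so every normalized positive functional lies in their weak$^*$-closed convex hull. As the local polytope is closed and convex, it suffices to consider one of them. Let $W$ and $W_k$ be the images of $V$ and $V_k$ in $H_3(\mathbb O)$ at the chosen point. Equation~(\ref{opc}) holds on $W$.

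We claim that {\it at most one of the $W_k$ is nonassociative}. Suppose that $W_1$ and $W_2$ both are. Each is spanned by its projections (elements with $p^2=p$), and a commutative algebra is associative if its multiplication operators commute. So there are projections $p,p'\in W_1$ and $q,q'\in W_2$ with $[L_p,L_{p'}]\ne0$ and $[L_q,L_{q'}]\ne0$ on $W$. None of the four is 0 or 1. The unit of $H_3(\mathbb O)$ has rank three, so by passing to complements we may assume that all four have rank one. Since $U_p$ commutes with $L_q$, we have $U_pq=L_qU_p1=p\circ q$, and therefore $0\le p\circ q\le U_p1=p$. Likewise $0\le p\circ q\le q$. Thus $p\circ q$ is a multiple of both $p$ and $q$, and either $p=q$ or $p\circ q=0$. But $p=q$ is impossible, because $L_p$ commutes with $L_{q'}$ and $L_q$ does not. In the same way, each of $p,p'$ is orthogonal to each of $q,q'$. The smallest projection above $p$ and $p'$ has rank at least two, and lies below the rank-two projections $1-q$ and $1-q'$. So it equals both, and $q=q'$, a contradiction.

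We may thus assume that $W_2,\dots,W_n$ are associative. Each of them then has a basis of orthogonal projections $r^k_{\lambda_k}$ summing to 1, and the image of $e^k$ is $\sum_{\lambda_k}{\rm p}_k(o_k|j_k,\lambda_k)\,r^k_{\lambda_k}$ for some probability distributions ${\rm p}_k$. We insert these sums in Eq.~(\ref{joint}). Since $U_r1=L_r1$ for a projection $r$, the argument that gave Eq.~(\ref{joint}) lets us replace each $L_r$ with $U_r$:
\begin{equation}
{\rm p}(o_1\dots o_n|j_1\dots j_n)=\sum_{\lambda_2,\dots,\lambda_n}\sigma\left(U_{r^2_{\lambda_2}}\cdots U_{r^n_{\lambda_n}}e^1\right)\prod_{k=2}^n{\rm p}_k(o_k|j_k,\lambda_k)~.
\end{equation}
The first factor is nonnegative, and its sum over $o_1$ is a probability distribution for $(\lambda_2,\dots,\lambda_n)$ that does not depend on any setting. This is a local hidden-variable model.

Finally, if $V$ is finite-dimensional, we may take $\cal H$ finite-dimensional in Eq.~(\ref{rep}) \cite{jnw}. Correlations from commuting operators on a finite-dimensional Hilbert space can be reproduced on a tensor product of finite-dimensional spaces \cite{sw}, as can their mixtures with local correlations. This completes the proof of (B). In particular, the classical limit excludes {\it every} almost quantum correlation that is not quantum, and also the nonquantum correlations of Ref.~\cite{pw} that obey information causality.

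So far we have not used the axiom of nonlocality, which says that some correlations violate a Bell inequality. Of course it rules out classical physics. It also rules out the octonions:

\begin{quote}
(C) {\it Suppose a theory obeys all three axioms, and any two of its systems can be prepared independently, in any of their states, in separate laboratories. Then the observables of every system are faithfully represented by self-adjoint operators on a Hilbert space, with $x\circ y=(xy+yx)/2$ and with probabilities given by the Born rule.}
\end{quote}

If every $V_k$ in a Bell experiment were associative, $[L_x,L_y]x$ would vanish for $x$ and $y$ in the same laboratory as well. All the operators in Eq.~(\ref{q}) would commute, and the correlations would be local. So some system is nonassociative. Put it in laboratory 2, and choose in $V_2$ a nonzero element of the form $y=(y_1\circ y_2)\circ y_3-y_1\circ(y_2\circ y_3)$. Put an arbitrary system in laboratory 1, and represent the pair as in Eq.~(\ref{rep}).

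Suppose that $x\in V_1$ vanishes in the first summand, and also under every homomorphism from $V_1$ to the real numbers. At each point of $X$, either $W_2$ is associative and $y$ vanishes, or $W_1$ is associative, hence a direct sum of copies of the real numbers, and $x$ vanishes. Thus $x\circ y=0$. But for independent preparations, Eq.~(\ref{joint}) gives $\omega(x\circ y)=\omega_1(x)\,\omega_2(y)$. Choosing $\omega_2$ with $\omega_2(y)\ne0$, we find $\omega_1(x)=0$ for every $\omega_1$, so $x=0$. Hence the first summand, together with the one-dimensional representations, represents $V_1$ faithfully. A faithful homomorphism of JB-algebras is isometric \cite{ass}, so each state extends to the full algebra of bounded operators. In the direct sum of the resulting GNS representations, each state has the form $\omega(x)=\langle\psi|x|\psi\rangle$. This proves (C). (That the exceptional algebra resists composition was already known, for composites of systems assumed to be Jordan algebras \cite{bgw}.)

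These results have limits. Our axiom asks more than Ref.~\cite{r1} states explicitly, and it constrains the operations of a theory, not merely one table of probabilities. It must apply to composite systems, including tests such as the product of Alice's and Bob's outcomes, for there are three-party correlations that are quantum in each laboratory separately and yet not quantum as a whole \cite{acin}. And it does not choose between real and complex amplitudes, or exclude superselection rules. Complex amplitudes require a further assumption, such as local tomography \cite{bw}.

Within these limits, the suggestion at the end of Ref.~\cite{r1}, that Hilbert space lies hidden in the three axioms, is correct. The product of two incompatible observables is what Bob measures, in Eq.~(\ref{cov}), when he correlates their macroscopic fluctuations. The Jordan identity holds because the order of his measurements does not matter, and relativistic causality and nonlocality then make his observables operators on a Hilbert space.

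\end{document}
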